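\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\fr}{\mathfrak}
\newcommand{\g}{\fr g}
\newcommand{\h}{\fr h}
\newcommand{\p}{\fr p}
\newcommand{\q}{\fr q}
\newcommand{\m}{\fr m}
\newcommand{\s}{\fr s}
\newcommand{\z}{\fr z}
\newcommand{\fa}{\fr a}
\newcommand{\fb}{\fr b}
\newcommand{\fc}{\fr c}
\newcommand{\fd}{\fr d}
\newcommand{\fk}{\fr k}
\newcommand{\fl}{\fr l}
\newcommand{\fu}{\fr u}
\newcommand{\fw}{\fr w}
\newcommand{\RR}{{\bf R}}
\newcommand{\PP}{{\bf P}}
\newcommand{\AAA}{{\bf A}}
\newcommand{\UU}{{\bf U}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}

\begin{document}

\title{A short proof of the classification of Poisson homogeneous spaces
of complex reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Karolinsky's classification of the diagonal $G$-orbits of Lagrangian
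subalgebras in $\g\times\g$ is proved in its original form. The main step
is Fitting's lemma, applied to one endomorphism of a parabolic subalgebra.
It replaces the induction over double cosets used in earlier proofs.
\end{abstract}

Let $G$ be a connected reductive algebraic group over $\mathbb C$ with Lie
algebra $\g$. Fix a nondegenerate invariant symmetric form
$\langle\cdot,\cdot\rangle$ on $\g$, positive definite on a compact real form
of $[\g,\g]$, and give $\g\times\g$ the form
\begin{equation}\label{form}
\langle (y,y'),(w,w')\rangle=\langle y,w\rangle-\langle y',w'\rangle .
\end{equation}
A subspace $\fl$ is {\it Lagrangian} if $\fl=\fl^\perp$. For the Sklyanin
bracket on $G$, the double of $\g$ is $\g\times\g$. By Drinfeld's theorem
\cite{Dr}, Poisson homogeneous $G$-spaces with connected stabilizers therefore
correspond to the diagonal $G$-orbits of those Lagrangian subalgebras whose
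intersection with the diagonal integrates to a closed subgroup.

Karolinsky \cite[Theorem 2.1]{Ka} listed all $G$-orbits of Lagrangian
subalgebras and determined when two entries of the list coincide. We prove
both assertions (Theorem \ref{main}), assuming only textbook facts about
reductive Lie algebras. His criterion for closedness (Theorem \ref{closed})
follows with little extra work.

The paper \cite{Ka} outlines a proof. It first encodes a Lagrangian subalgebra
by an isomorphism between the semisimple quotients of two parabolic
subalgebras; Delorme \cite{De} proved a more general form of this step. It then
proposes to rebuild the theory of automorphisms for such isomorphisms. Evens
and Lu \cite{EL}, quoting the first step, classified the orbits in other terms
by a method of Yakimov \cite{Ya}. Closely related orbit problems are solved in
\cite{LY}, \cite[\S 8]{Lu} and \cite{PWZ}. These proofs pass through a sequence
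of smaller orbit problems, indexed by minimal double coset representatives in
Weyl groups, and compare the orbits at every stage.

Here there are no intermediate orbit problems and no Weyl group combinatorics.
We attach to $\fl$ a parabolic subalgebra $\q$ and an endomorphism $\varphi$ of
$\q$ whose Fitting decomposition is a Levi decomposition. On the Levi factor
$\varphi$ is an ordinary automorphism, and the ordinary Jordan decomposition
gives the normal form.

Several ingredients are borrowed. The encoding and the idea of using a Jordan
decomposition come from \cite{Ka}. The descending chain that defines $\q$ is a
version of Lusztig's chain \cite[8.18]{Lu}; compare also the canonical
parabolic in \cite{KLR} and the refinement of a pair of homomorphisms in
\cite{La}. Maps like $\varphi$ that are nilpotent on a nilradical go back to
\cite{BD} and, as we recall, serve in \cite{EL} to compute normalizers once the
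normal form is known. What we have not seen elsewhere is the direct argument of
Section \ref{levi}, which obtains both existence and uniqueness from
$\varphi$.

Section \ref{facts} lists the facts we assume, and Section \ref{statement}
states the theorems. Section \ref{quad} proves the encoding, and Section
\ref{levi} contains the main step. The two theorems are deduced in Sections
\ref{proofmain} and \ref{proofclosed}.

\section{Background on reductive Lie algebras}\label{facts}

We write $gy$ for the adjoint action and $e^y$ for $\exp({\rm ad}\,y)$. An
element $y\in\g$ is {\it nilpotent} if $y\in[\g,\g]$ and ${\rm ad}\,y$ is
nilpotent. Besides the theorems of Lie and Levi and the conjugacy of Cartan
subalgebras in a complex Lie algebra, we use the following.

\medskip\noindent
{\bf (A) Parabolic subalgebras} (see \cite[\S 14]{Bo}). The nilradical of a
parabolic subalgebra $\p$ is $\p^\perp$. For a Borel subalgebra $\fb$, the space
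$\fb^\perp=[\fb,\fb]$ is the set of nilpotent elements of $\fb$. A {\it Levi
factor} of $\p$ is a subalgebra complementary to $\p^\perp$ in $\p$ and
containing a Cartan subalgebra of $\g$. Each Cartan subalgebra of $\g$ in $\p$
lies in exactly one Levi factor, and $\exp\p^\perp$ permutes the Levi factors
simply transitively. The preimage in $\p$ of a parabolic subalgebra of
$\p/\p^\perp$ is parabolic in $\g$. Any two parabolic subalgebras share a Cartan
subalgebra.

A {\it Levi subalgebra} is a Levi factor of some parabolic subalgebra. If a Levi
subalgebra $\m$ shares a Cartan subalgebra with $\p$, then $\p\cap\m$ is
parabolic in $\m$ with nilradical $\p^\perp\cap\m$. If $\m\subset\p$, then $\m$
lies in a unique Levi factor of $\p$, because its set of roots is symmetric.

\medskip\noindent
{\bf (B) Automorphisms} (see \cite[Ch.~4, \S 4]{OV}, \cite[\S\S 7--8]{St}). Let
$\s$ be semisimple. Every automorphism of $\s$ is uniquely a product $\xi e^x$,
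where $\xi$ is a semisimple automorphism and $x$ is a nilpotent element fixed by
$\xi$ (Jordan decomposition). Call a Cartan subalgebra $\fc\subset\s$
{\it adapted} to an automorphism $\xi$ if $\xi$ preserves $\fc$ and some system
of simple roots. A semisimple $\xi$ has an adapted Cartan subalgebra
(Gantmacher), and its fixed subalgebra $\s^\xi$ is reductive.

Conversely, if $\fc$ is adapted to $\xi$, then $\xi$ is semisimple, since some
power of $\xi$ is trivial on $\fc$ and hence diagonal. Moreover $\fc^\xi$
contains a regular element, the sum of the positive coroots. So $\fc^\xi$ is a
Cartan subalgebra of $\s^\xi$, and its centralizer in $\s$ is $\fc$. By
conjugacy, the centralizer in $\s$ of any Cartan subalgebra of $\s^\xi$ is an
adapted Cartan subalgebra. The center of $\s^\xi$ lies in $\fc$, so an element
of $\s^\xi$ is nilpotent in $\s^\xi$ iff it is nilpotent in $\s$.

\medskip\noindent
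{\bf (C) Characteristics} (Jacobson--Morozov, Kostant, Malcev; see
\cite[Ch.~3]{CM}). A nilpotent element $x$ of a reductive Lie algebra $\fk$
belongs to an $\fr{sl}_2$-triple $(x,h,f)$ in $\fk$ (the zero triple if $x=0$).
Any such $h$ is a {\it characteristic} of $x$. The assignment $x\mapsto h$ is
well defined and injective on conjugacy classes under inner automorphisms of
$\fk$.

\section{Statement of the classification}\label{statement}

For a parabolic subalgebra $\p$ write $\p/\p^\perp=\fa\oplus\z$, with $\fa$
semisimple and $\z$ the center. The summands are orthogonal and nondegenerate.
Let $y_\fa$, $y_\z$ be the components of the image of $y\in\p$. We use primes
for a second parabolic subalgebra $\p'$. An {\it admissible quadruple}
$(\p,\p',\theta,\fl_0)$ consists of $\p$, $\p'$, an isometric Lie algebra
isomorphism $\theta:\fa\to\fa'$, and a subspace $\fl_0\subset\z\times\z'$ that
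is Lagrangian for (\ref{form}). Put
\[
\fl(\p,\p',\theta,\fl_0)=\{(y,y')\in\p\times\p' \mid
\theta(y_\fa)=y'_{\fa'},\ (y_\z,y'_{\z'})\in\fl_0\}.
\]

Fix a Cartan subalgebra $\h\subset\g$, with root system $\RR$ and normalizer
$N(\h)\subset G$. Parabolic subsets $\PP,\PP'\subset\RR$ define parabolic
subalgebras $\p,\p'\supset\h$. We realize $\fa,\z,\fa',\z'$ inside the Levi
factors containing $\h$. The root systems of $\fa$ and $\fa'$ are
$\AAA=\PP\cap(-\PP)$ and $\AAA'=\PP'\cap(-\PP')$.

Let $\sigma:\AAA\to\AAA'$ be an isometric isomorphism of root systems. Let
$\UU$ be the largest subset of $\AAA$ with $\sigma(\UU)=\UU$, and put
\[
\fu_\sigma=\h\oplus\bigoplus_{\alpha\in\UU}\g_\alpha .
\]
The set $\RR\cap{\rm span}\,\UU$ lies in $\AAA$ and is $\sigma$-stable, so it
equals $\UU$. Hence $\fu_\sigma$ is a Levi subalgebra. A {\it lift} of $\sigma$
is an isomorphism $\xi:\fa\to\fa'$ with $\xi(\g_\alpha)=\g_{\sigma(\alpha)}$ for
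$\alpha\in\AAA$. A lift is isometric on the coroots, and therefore on $\fa$.

A {\it datum} is a tuple $(\PP,\PP',\sigma,\xi,h,\fl_0)$ in which
\begin{itemize}
\item $\sigma$ preserves a system of simple roots of $\UU$, and $\xi$ is a lift
of $\sigma$;
\item $h\in\h^\xi:=\h\cap\fk$ is a characteristic of a nilpotent element $x$ of
the reductive algebra $\fk:=[\fu_\sigma,\fu_\sigma]^\xi$;
\item $\fl_0\subset\z\times\z'$ is Lagrangian.
\end{itemize}
Let $L(\PP,\PP',\sigma,\xi,h,\fl_0)$ be the $G$-orbit of
$\fl(\p,\p',\xi e^x,\fl_0)$.

\medskip\noindent
{\bf Note.} Let $K\subset G$ be the connected subgroup with Lie algebra $\fk$.
Since $\fk\subset\fa\cap\fa'$ is fixed pointwise by $\xi$,
\begin{equation}\label{K}
K \mbox{ fixes } \p,\ \p',\ \fu_\sigma,\ \xi \mbox{ and } \fl_0 .
\end{equation}
By (C), the orbit $L$ is thus independent of the choice of $x$ with
characteristic $h$.

\begin{theorem}[Karolinsky]\label{main}
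{\rm 1)} The $G$-orbits of Lagrangian subalgebras of $\g\times\g$ are exactly
the sets $L(\PP,\PP',\sigma,\xi,h,\fl_0)$.

{\rm 2)} Two data define the same orbit iff their tuples
$(\PP,\PP',\xi,h,\fl_0)$ are conjugate under $N(\h)$.
\end{theorem}

\begin{theorem}[Karolinsky]\label{closed}
Let $\fl\in L(\PP,\PP',\sigma,\xi,h,\fl_0)$. Then
$\fr f=\{y\in\g\mid (y,y)\in\fl\}$ is the Lie algebra of a closed (respectively
Zariski closed) subgroup of $G$ iff the same is true of
\[
V=\{y\in\h\mid \xi(y_\fa)=y_{\fa'},\ (y_\z,y_{\z'})\in\fl_0\}.
\]
\end{theorem}

\section{Reduction to admissible quadruples}\label{quad}

\begin{proposition}\label{bij}
The map $(\p,\p',\theta,\fl_0)\mapsto\fl(\p,\p',\theta,\fl_0)$ is a
$G$-equivariant bijection from admissible quadruples onto Lagrangian
subalgebras.
\end{proposition}

\begin{proof}
Equivariance is clear. The space $\fl(\p,\p',\theta,\fl_0)$ is the preimage of
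the Lagrangian subalgebra ${\rm graph}(\theta)\oplus\fl_0$ of
$(\p\times\p')/(\p\times\p')^\perp$, so it is a Lagrangian subalgebra.

Let $\fl$ be any Lagrangian subalgebra, with projections $\fd,\fd'\subset\g$.
Since $\fl=\fl^\perp$, we have $\fl\cap(\g\times0)=\fd^\perp\times0$, and
likewise for $\fd'$. So $\fd^\perp$ is an isotropic ideal of $\fd$, and $\fl$ is
the preimage of the graph of an isometric isomorphism
$\fd/\fd^\perp\to\fd'/\fd'^\perp$.

On each simple ideal of $\g$ the form is a negative multiple of the Killing
form, so no subalgebra $\fr{sl}_2\subset\g$ is isotropic. Hence $\fd^\perp$ is
solvable and lies in a Borel subalgebra $\fb$. This gives
$[\fb,\fb]=\fb^\perp\subset\fd$. For $y\in\fd$ the algebra
$\mathbb Cy+\fd^\perp$ is solvable, so by Lie's theorem
$[y,\fd^\perp]\subset\fb$ consists of nilpotent elements. Therefore
\[
\langle[\fb,y],\fd^\perp\rangle=\langle\fb,[y,\fd^\perp]\rangle=0,
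\]
that is, $[\fb,\fd]\subset\fd$. Thus $\p=\fb+\fd$ is a parabolic subalgebra with
$[\p,\p]\subset\fd\subset\p$.

It follows that $\fd/\p^\perp=\fa\oplus\z_1$ and $\fd^\perp/\p^\perp=\z_2$ with
$\z_2\subset\z_1\subset\z$. So $\fd/\fd^\perp$ has derived algebra $\fa$ and
center $\z_1/\z_2$. The same applies to $\fd'$. An isomorphism respects derived
algebras and centers, so the image of $\fl$ in
$(\p\times\p')/(\p\times\p')^\perp$ has the form
${\rm graph}(\theta)\oplus\fl_0$, and $\fl_0$ is necessarily Lagrangian. This
proves surjectivity.

Any quadruple that yields $\fl$ satisfies $[\p,\p]\subset\fd\subset\p$, which
makes $\p^\perp$ the set of nilpotent elements of $\fd^\perp$. So $\fl$
determines $\p$, likewise $\p'$, and then $\theta$ and $\fl_0$.
\end{proof}

\section{Invariant Levi subalgebras}\label{levi}

Let $\fl=\fl(\p,\p',\theta,\fl_0)$. As $\fa\simeq\fa'$, we have
$\dim\z=\dim\z'$. Choose an isometry $\iota:\z\to\z'$ and define
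\[
\p\xrightarrow{\ \rho\ }\fa'\oplus\z'\xleftarrow{\ \rho'\ }\p',\qquad
\rho(y)=\theta(y_\fa)+\iota(y_\z),\quad \rho'(y)=y_{\fa'}+y_{\z'} .
\]
These are surjective homomorphisms that preserve the form. Their kernels are
$\p^\perp$ and $\p'^\perp$.

Call a Levi subalgebra $\fu\subset\g$ {\it invariant} for $\fl$ if
$\fu\subset\p\cap\p'$ and $\rho(\fu)=\rho'(\fu)$. The image of $\fu$ in
$\p/\p^\perp$ contains $\z$, so the condition does not depend on $\iota$. In
particular, if $\fu$ is invariant for $\fl$, then $g\fu$ is invariant for
$g\fl$.

\begin{theorem}\label{key}
Invariant Levi subalgebras exist. Any two maximal ones are conjugate by an
element of $G$ that preserves $\fl$.
\end{theorem}

\begin{proof}
{\it Step 1: a chain of parabolic subalgebras.} Put
\[
\q_0=\g,\qquad \q_{k+1}=\rho^{-1}\bigl(\rho'(\q_k\cap\p')\bigr).
\]
The recursion is monotone and $\q_1=\p$, so the chain decreases. Let
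$\q=\q_n=\q_{n+1}\subset\p$ be its limit.

A Levi factor $\m'$ of $\p'$ is identified with $\fa'\oplus\z'$ by $\rho'$, and
so defines a homomorphism
\[
\varphi=(\rho'|_{\m'})^{-1}\circ\rho:\ \p\to\m'\subset\g .
\]
We claim that each $\q_k$ is parabolic, and that
\begin{equation}\label{chain}
\q_{k+1}=\varphi^{-1}(\q_k),\qquad \q_{k+1}^\perp=\varphi^{-1}(\q_k^\perp)
\end{equation}
whenever $\m'$ shares a Cartan subalgebra with $\q_k$. Indeed, suppose $\q_k$ is
parabolic. Such an $\m'$ exists by (A), and for any such $\m'$ the root
decomposition gives $\rho'(\q_k\cap\p')=\rho'(\q_k\cap\m')$. Hence
$\q_{k+1}=\varphi^{-1}(\q_k\cap\m')$. Now $\q_k\cap\m'$ is parabolic in $\m'$
with nilradical $\q_k^\perp\cap\m'$, and $\varphi$ induces an isometric
isomorphism $\p/\p^\perp\to\m'$. So $\q_{k+1}$ is parabolic and (\ref{chain})
holds.

\smallskip
{\it Step 2: existence.} Choose a Cartan subalgebra $\fc$ of $\g$ in
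$\q\cap\p'$, and take $\m'\supset\fc$. Then (\ref{chain}) holds for all $k$ with
the same $\varphi$. So $\varphi$ restricts to an endomorphism of $\q$. Since
$\q_0^\perp=0$ and $\q_k^\perp\subset\q^\perp\subset\q$, the $k$th power of this
endomorphism has kernel $\q_k^\perp$. Fitting's lemma gives
\[
\q=\fu\oplus\q^\perp,\qquad \fu:=\varphi^n(\q),\qquad \varphi(\fu)=\fu .
\]
The map $\varphi$ sends each Levi factor of $\p$ isomorphically onto $\m'$, so
it sends Cartan subalgebras of $\g$ lying in $\p$ to Cartan subalgebras of $\g$.
Thus the subalgebra $\fu$ contains the Cartan subalgebra $\varphi^n(\fc)$, and
it is a Levi factor of $\q$. It is invariant because $\varphi(\fu)=\fu$.

Now let $\fw$ be any invariant Levi subalgebra. The recursion shows that
$\fw\subset\q_k$ for all $k$, so in the construction above we may choose
$\fc\subset\fw$. Then $\fw\subset\m'$ and $\varphi(\fw)=\fw$, whence
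$\fw\subset\fu$. Consequently every maximal invariant Levi subalgebra is a Levi
factor of $\q$.

\smallskip
{\it Step 3: conjugacy.} Let $\fu$ and $\tilde\fu$ be maximal. Both are Levi
factors of $\q$, and both lie in
\[
\q\cap\p'=\fu\ltimes(\q^\perp\cap\p').
\]
The Cartan subalgebras of this algebra are conjugate under the corresponding
connected group. So for some $y\in\q^\perp\cap\p'$ the Levi factors $e^y\fu$ and
$\tilde\fu$ of $\q$ share a Cartan subalgebra, and hence coincide. It remains to
show that $(y,y)\in\fl$, for then $\exp y$ preserves the subalgebra $\fl$.

Take $\m'\supset\fu$ and identify it with $\fa'\oplus\z'$. Then $\rho=\varphi$
and $\rho(\fu)=\rho'(\fu)=\fu$. The invariance of $\tilde\fu=e^y\fu$ reads
\[
e^{\rho(y)}\fu=e^{\rho'(y)}\fu .
\]
Here $\fu$ is a Levi factor of the parabolic subalgebra $\q\cap\m'$ of $\m'$.
The nilradical $\q^\perp\cap\m'$ contains $\rho(y)$ by (\ref{chain}), and it
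contains $\rho'(y)$ by the root decomposition. Simple transitivity in (A) forces
$\rho(y)=\rho'(y)$. This element lies in $\q^\perp\cap\m'\subset\fa'$, so
$\theta(y_\fa)=y_{\fa'}$, $y_\z=0$ and $y_{\z'}=0$. Thus $(y,y)\in\fl$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\begin{proposition}\label{max}
Let $\fl=\fl(\p,\p',\xi e^x,\fl_0)$, where $\h\subset\p\cap\p'$, $\xi$ is a lift
of an isometric isomorphism $\sigma:\AAA\to\AAA'$, and
$x\in[\fu_\sigma,\fu_\sigma]$. Then $\fu_\sigma$ is a maximal invariant Levi
subalgebra for $\fl$.
\end{proposition}

\begin{proof}
Let $\fw$ be a Levi subalgebra with $\fu_\sigma\subset\fw\subset\p\cap\p'$, and
let ${\bf S}\subset\AAA\cap\AAA'$ be its root system. Then $\rho'(\fw)=\fw$.
Since $e^x\fw=\fw$, we also have
$\rho(\fw)=\h\oplus\bigoplus_{\alpha\in{\bf S}}\g_{\sigma(\alpha)}$. So $\fw$ is
invariant iff $\sigma({\bf S})={\bf S}$, that is, iff ${\bf S}=\UU$.
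\end{proof}

\begin{proof}[Proof of part {\rm 1)}]
By Proposition \ref{bij}, it suffices to show that every
$\fl=\fl(\p,\p',\theta,\fl_0)$ lies in some $L$. By Theorem \ref{key}, $\fl$ has
a maximal invariant Levi subalgebra $\fu$. Realize $\fa\oplus\z$ and
$\fa'\oplus\z'$ as the Levi factors of $\p$ and $\p'$ containing $\fu$. Then
$\theta\oplus\iota$ preserves $\fu$, so $\theta$ restricts to an automorphism of
$\s=[\fu,\fu]$. Let $e^x$, with $x\in\s$ nilpotent, be the unipotent part of
this automorphism, and put $\xi=\theta e^{-x}:\fa\to\fa'$. Then $\xi|_\s$ is
semisimple and fixes $x$.

Choose a characteristic $h$ of $x$ in $\s^\xi$, and a Cartan subalgebra of
$\s^\xi$ containing $h$. By (B), the centralizer of this Cartan subalgebra in
$\fu$ is a Cartan subalgebra of $\g$ whose intersection with $\s$ is adapted to
$\xi|_\s$. After conjugating everything by an element of $G$, we may assume that
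this centralizer is $\h$.

The isomorphism $\xi\oplus\iota=(\theta\oplus\iota)e^{-x}$ preserves $\fu$,
hence the center of $\fu$. It also preserves $\h\cap\s$, and therefore $\h$. So
$\xi$ is a lift of an isometric isomorphism $\sigma:\AAA\to\AAA'$, and $\sigma$
preserves the root system of $\fu$. Thus $\fu\subset\fu_\sigma$. By Proposition
\ref{max} and the maximality of $\fu$, we get $\fu=\fu_\sigma$. As $\h\cap\s$ is
adapted, $\sigma$ preserves a system of simple roots of $\UU$. Hence
$(\PP,\PP',\sigma,\xi,h,\fl_0)$ is a datum, and its orbit contains $\fl$.
\end{proof}

\begin{proof}[Proof of part {\rm 2)}]
The construction of $L$ is $N(\h)$-equivariant and $\xi$ determines $\sigma$, so
conjugate tuples define the same orbit.

Conversely, mark the objects attached to the second datum by tildes, and suppose
that $g\in G$ carries $\fl(\p,\p',\xi e^x,\fl_0)$ to
$\fl(\tilde\p,\tilde\p',\tilde\xi e^{\tilde x},\tilde\fl_0)$. By Proposition
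\ref{max} and Theorem \ref{key}, we may choose $g$ with
$g\fu_\sigma=\fu_{\tilde\sigma}$. By Proposition \ref{bij}, $g$ carries the
first quadruple to the second. It also carries the Levi factors of $\p,\p'$
containing $\fu_\sigma$ to those of $\tilde\p,\tilde\p'$ containing
$\fu_{\tilde\sigma}$. By (B), the product $\xi e^x$ is a Jordan decomposition on
$[\fu_\sigma,\fu_\sigma]$, and similarly for $\tilde\xi e^{\tilde x}$. Hence
$gx=\tilde x$, and so
\begin{equation}\label{match}
g\cdot(\p,\p',\fu_\sigma,\xi,\fl_0)=
(\tilde\p,\tilde\p',\fu_{\tilde\sigma},\tilde\xi,\tilde\fl_0).
\end{equation}

In particular, $h$ and $g^{-1}\tilde h$ are both characteristics of $x$ in
$\fk$. By (\ref{K}), equality (\ref{match}) survives when $g$ is multiplied on
the right by an element of $K$. So by (C) we may arrange that $gh=\tilde h$.
Then $\h^\xi$ and $g^{-1}\h^{\tilde\xi}$ are Cartan subalgebras of the
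centralizer of $h$ in $\fk$, so they are conjugate by an element of $K$ fixing
$h$. We may therefore also arrange that $g\h^\xi=\h^{\tilde\xi}$. Taking
centralizers in $\fu_\sigma$ and $\fu_{\tilde\sigma}$ gives $g\h=\h$, by (B).
Thus $g\in N(\h)$, and $g$ carries $(\PP,\PP',\xi,h,\fl_0)$ to
$(\tilde\PP,\tilde\PP',\tilde\xi,\tilde h,\tilde\fl_0)$.
\end{proof}

\section{Proof of Theorem \ref{closed}}\label{proofclosed}

We may take $\fl=\fl(\p,\p',\theta,\fl_0)$ with $\theta=\xi e^x$. Write
$\fu_\sigma=\fr t\oplus\s$, with $\fr t$ the center and $\s$ semisimple. For
$y\in\fr f$ we have $\rho(y)-\rho'(y)\in\z'\subset\rho'(\q_k\cap\p')$. By
induction on $k$ this gives $\fr f\subset\q_k$, so
\[
\fr f\subset\q\cap\p'=\fr t\oplus\s\oplus(\q^\perp\cap\p').
\]
The maps $y\mapsto\theta(y_\fa)$ and $y\mapsto y_{\fa'}$ preserve the first two
summands because $\fu_\sigma$ is invariant and $\z,\z'\subset\fr t$. They
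preserve the third as in Step 3 of Section \ref{levi}. The components $y_\z$ and
$y_{\z'}$ vanish on the last two summands, and $e^x$ is trivial on $\fr t$.
Hence, with $V_0=V\cap\fr t$,
\[
\fr f=V_0\oplus\s^\theta\oplus(\fr f\cap\q^\perp),
\qquad\mbox{and likewise}\qquad V=V_0\oplus\h^\xi .
\]

Let $T$, $S$, $N$ be the connected subgroups of $G$ with Lie algebras $\fr t$,
$\s$, $\q^\perp$. Multiplication $(T\times S)\ltimes N\to G$ is a homomorphism
of algebraic groups with finite kernel, so closedness in either topology can be
tested in $(T\times S)\ltimes N$. There the connected subgroups with Lie
algebras $\fr f$ and $V$ both have the form $\exp V_0\times S_1\times N_1$. The
factors $S_1\subset S$ and $N_1\subset N$ are Zariski closed, because
$\s^\theta$, $\h^\xi$ and all subalgebras of $\q^\perp$ are algebraic. So each
of the two subgroups is closed (respectively Zariski closed) iff $\exp V_0$ is
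so in $T$. \qed

\end{document}
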